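# Exact bounds on inflation from de Sitter instability

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study inflation driven by a scalar field that leaves a de Sitter maximum, without using the slow-roll approximation for the background. For the two-exponential potential of Cadoni, Franzin and Mignemi we determine exactly which values of the first two Hubble-flow parameters and of the number of $e$-folds $N$ can occur. We show that these values fix both exponents. One edge of the allowed region is an optimal bound for every potential whose force $-V'$ is log-concave, a class that contains the usual hilltop, natural, Starobinsky and exponential $\alpha$-attractor models. We also derive a closed-form bound, which is sharp to within two $e$-folds in the observable range. At second order in the perturbation spectra, $n_s\ge0.967$ and $N\le55$ then require $r\ge4.7\times10^{-3}$ throughout the class. Three exponentials are necessary and sufficient for a hilltop to evade the bound, and four if it must descend to a Minkowski vacuum.

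## 1 Introduction

Single-field inflation is tested mainly through the scalar spectral index $n_s$ and the tensor/scalar ratio $r$. The combination of Planck, ACT, SPT and BICEP/Keck data gives $n_s=0.9682\pm0.0032$ and $r<0.034$. Adding DESI raises the index to $0.9728\pm0.0029$, with $r<0.035$ [1]. These values of $n_s$ lie above the predictions of many familiar models, and one would like to know which property of the potential is responsible.

In hilltop models [2], inflation is the decay of an unstable de Sitter (dS) solution. Cadoni, Franzin and Mignemi [3] constructed the general hilltop made of two exponentials. By solving the slow-roll relations numerically, they found agreement with the 2015 data over a large part of its parameter space. Slow-roll predictions for this and many other potentials are catalogued in Ref. [4]. Power-law hilltops have been re-examined after Planck [5] and after ACT [6].

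Some results apply to whole classes of potentials. They have been obtained by integrating the slow-roll flow equations with restrictions on the higher derivatives of the potential [7,8], or by postulating a scaling law in $N$ [9–11]. The work closest to ours is Ref. [12]. There, two potentials $V=V_0U^2$ are matched at the pivot scale, and their $e$-fold numbers and field excursions are compared in the slow-roll approximation by means of $(\ln U')''$.

In this paper we work with the full Einstein-scalar equations for the background and obtain three results.

1. If $\ln(-V')$ is concave, the Hubble-flow parameters obey the exact inequalities (15) and (16). At given $\epsilon_1$ and $N$, the smallest possible $\epsilon_2$ is that of the plateau $V\propto1-e^{\kappa\phi}$.
2. The models of Ref. [3] fill, exactly once, the region between this plateau and the potential $(1-b\phi)e^{b\phi}$. The general bound is therefore optimal even within that family.
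3. A hilltop needs three exponentials to cross the bound, or four if it also has a Minkowski minimum, and these numbers suffice.

The exact problem differs from the slow-roll one because the velocity of the field depends on its entire history. The main step is to turn this dependence into a constraint at the pivot scale.

The paper is organized as follows. Section 2 introduces the potentials, and Sect. 3 establishes comparison properties of their cosmological solutions. The bounds and the exact region are derived in Sect. 4 and confronted with the data in Sect. 5. We conclude in Sect. 6. Potentials with three and four exponentials are treated in Appendix A.

## 2 The model

We set the reduced Planck mass $m_P/\sqrt{8\pi}$ to one and consider the action

$$
A=\int d^4x\sqrt{-g}\left(\tfrac12R-\tfrac12(\partial\phi)^2-V(\phi)\right).\tag{1}
$$

The potential of Ref. [3] can be written as

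$$
V=V_0\,\frac{b\,e^{a\phi}-a\,e^{b\phi}}{b-a},\qquad 0<a<b.\tag{2}
$$

In terms of the parameters $\beta,h$ used there, $a=\sqrt2\,\beta/h$ and $b=\sqrt2/(\beta h)$, so that $a=\beta^2b$. The maximum is at $\phi=0$, where $V''=-abV_0$. We take the branch $\phi>0$, since the other one was excluded in Ref. [3].

For a general potential of class $C^3$, on an interval where $V>0$ and $V'<0$, we define

$$
\lambda=-\frac{V'}{V},\qquad K=\frac{V''}{V'},\qquad\text{so that}\qquad \lambda'=\lambda(\lambda+K).\tag{3}
$$

The potential (2) satisfies $V''=(a+b)V'-abV$. Its slope $\lambda$ therefore grows from $0$ to $\infty$ according to

$$
\lambda'=P(\lambda),\qquad P(\lambda)=(\lambda+a)(\lambda+b).\tag{4}
$$

We use Eq. (4) to extend the family to all $0\le a\le b$. Up to normalization and translation, this adds three potentials:

- the plateau $1-e^{b\phi}$, for $\beta=0$;
- the potential $(1-b\phi)e^{b\phi}$, for $\beta=1$;
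- the linear potential, for $a=b=0$.

### 2.1 Log-concave force

We say that the force is log-concave if $\ln(-V')$ is concave, that is, if

$$
K'\le0,\qquad\text{or equivalently}\qquad V'V'''\le (V'')^2.\tag{5}
$$

*A force that is a sum of exponentials with exactly one positive coefficient is log-concave wherever it is positive.* Indeed, such a force is the product of an exponential and a concave function $1-\sum_i c_ie^{d_i\phi}$ with $c_i>0$. This covers the potential (2), and also the $\cosh$ model in the appendix of Ref. [3].

Many other forces are products of log-concave factors. After rescaling the field, examples are:

| Model | Force |
|---|---|
| Natural inflation | $\sin\phi$ |
| Power-law hilltop and its square, $p\ge2$ | $\phi^{p-1}$ and $\phi^{p-1}(1-\phi^p)$ |
| Coleman–Weinberg | $\phi^2\,(-\phi\ln\phi)$ |
| Starobinsky and E-models | $e^{\phi}(1-e^{\phi})^{2n-1}$ |
| T-models | $\tanh^{2n-1}(-\phi)\,\operatorname{sech}^2\phi$ |
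| Monomials, $p\ge1$ | $(-\phi)^{p-1}$ |

## 3 Cosmological solutions

In a flat FRW universe the field equations are $3H^2=\dot\phi^2/2+V$ and $\ddot\phi+3H\dot\phi+V'=0$. As long as $\dot\phi>0$, we can regard $x=\dot\phi/H$ as a function of $\phi$. It obeys

$$
x\,x'=\left(3-\tfrac12x^2\right)(\lambda-x).\tag{6}
$$

An equivalent form is

$$
\theta'=\frac{\lambda}{x}-1,\qquad \theta=\int_0^x\frac{dz}{3-z^2/2}.\tag{7}
$$

The Hubble-flow parameters, $\epsilon_1=-\dot H/H^2$ and $\epsilon_{n+1}=\dot\epsilon_n/(H\epsilon_n)$, and the number of remaining $e$-folds are

$$
\epsilon_1=\frac{x^2}{2},\qquad \epsilon_2=2x',\qquad \epsilon_3=\frac{x\,x''}{x'},\qquad N=\int_\phi^{\phi_e}\frac{d\phi}{x}.\tag{8}
$$

Inflation ends at $\phi_e$, where $x=\sqrt2$. Notice that at fixed $x$ the parameter $\epsilon_2$ is an increasing function of $\lambda$.

We call a solution on $(\phi_0,\phi_e]$ a *complete roll* if:

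- $V>0$ and $V'<0$ on this interval;
- $0<x<\sqrt2$ before $\phi_e$, and $x(\phi_e)=\sqrt2$;
- either $x\to0$ as $\phi\to\phi_0$, or $\phi_0=-\infty$.

A solution that leaves a dS maximum along its unstable manifold, and stops inflating on the way down, is a complete roll. The definition also includes a field released from rest and the attractor of an infinite plateau.

Complete rolls have the following property. *If $z\le x$ and $z'+cz<0$ on $(\phi_0,\phi_1)$, where $\phi_1\le\phi_e$ and $c(\phi)\ge\sqrt2$, then*

$$
z(\phi_1)<0.\tag{9}
$$

Suppose instead that $z(\phi_1)\ge0$. Since $z\exp\int c$ is strictly decreasing, $z$ is positive on $(\phi_0,\phi_1)$. It follows that $z'<-\sqrt2\,z$, so $z$ grows at least exponentially towards the past. For finite $\phi_0$ this contradicts $z\le x\to0$. For $\phi_0=-\infty$ it contradicts $z<\sqrt2$. This is a form of the attractor property of Refs. [13,14].

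### 3.1 Comparison of two solutions

Let $x$ be a complete roll. Let $\tilde x$ be an increasing complete roll of a second potential, defined at least as far into the past. We prove the following statement.

*Suppose that $K-\tilde K$ is non-increasing. If $\epsilon_1=\tilde\epsilon_1$ and $\epsilon_2\le\tilde\epsilon_2$ at a point $\phi_*$, then at that point*

$$
K\le\tilde K\qquad\text{and}\qquad N\ge\tilde N.\tag{10}
$$

Set $d=1/\lambda-1/\tilde\lambda$ and $z=\theta-\tilde\theta$. The hypotheses give $d(\phi_*)\ge0$ and $z(\phi_*)=0$. From Eqs. (3) and (7),

$$
d'+Kd=\frac{\tilde K-K}{\tilde\lambda},\qquad z'+cz=\frac{\lambda-\tilde\lambda}{x},\qquad c=\frac{\tilde\lambda}{x\tilde x}\,\frac{x-\tilde x}{\theta-\tilde\theta}.\tag{11}
$$

During inflation $dx/d\theta\ge2$ and $x\le\sqrt2$. Moreover $\tilde\lambda\ge\tilde x$, because $\tilde x$ increases. Hence $c\ge\sqrt2$ and $z<\theta\le x$.

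We first look at the past. If $K>\tilde K$ at $\phi_*$, the same holds at all earlier points. The equation for $d$ then gives $d>0$, that is $\lambda<\tilde\lambda$, on $(\phi_0,\phi_*)$. By Eq. (9) we would have $z(\phi_*)<0$, a contradiction. Thus $K\le\tilde K$ at $\phi_*$, and therefore at all later points.

In the future, Eqs. (11) now give first $d\ge0$ and then $z\le0$. So $x\le\tilde x$ as long as both solutions inflate. This implies $\phi_e\ge\tilde\phi_e$, and Eq. (8) gives $N\ge\tilde N$.

The proof is unchanged if $K$ is replaced by $K_\nu=\lambda'/\lambda-\nu\lambda=(\ln|(V^\nu)'|)'$, because the constant $\nu$ cancels in the equation for $d$. The choice $\nu=1/2$ gives an exact counterpart of the slow-roll comparison of Ref. [12]. For the potential (2), however, $K_{1/2}'$ tends to $-\infty$ at the maximum and to $+\infty$ at the zero of $V$. We therefore keep $\nu=1$.

### 3.2 Solutions of the two-exponential model

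Whenever $\lambda'=P(\lambda)>0$, we can use $\lambda$ as the independent variable:

$$
\frac{d\theta}{d\lambda}=\frac{1}{P(\lambda)}\left(\frac{\lambda}{x}-1\right).\tag{12}
$$

We need four properties of this equation.

*Existence and uniqueness.* The region $0<x<\lambda$ is forward invariant, and $x$ increases in it. The right-hand side of Eq. (12) decreases with $\theta$, so the distance in $\theta$ between two solutions never grows.

Consider the solutions that start from $x=\lambda=\eta$ and from $x=\lambda=\eta'<\eta$, with $\eta$ small. Their values of $\theta$ differ by at most $\eta/2$ for $\lambda\ge\eta$, so they converge as $\eta\to0$. The limit is positive, because $d\theta/d\lambda\ge1/P$ wherever $x\le\lambda/2$. It is the only solution with $x\to0$ as $\lambda\to0$. For the function (4) it reaches $x=\sqrt2$, since $\int^\infty\lambda\,d\lambda/P$ diverges. It is thus an increasing complete roll, and for $a>0$ it is the solution leaving the dS maximum.

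*Continuity.* The rolls of two models differ in $\theta$ by at most $\eta/2$ at $\lambda=\eta$, and this initial difference is not amplified. For $\lambda\ge\eta$ the equation is regular. Since $\eta$ is arbitrary, $x(\lambda)$ depends continuously on $P$ under locally uniform convergence. The same is true of the inverse function $\lambda(x)$. At fixed $\epsilon_1$, both $\epsilon_2$ and

$$
N=\int_{\sqrt{2\epsilon_1}}^{\sqrt2}\frac{dx}{(3-x^2/2)\,(\lambda(x)-x)}\tag{13}
$$

are therefore continuous on $0\le a\le b$.

*Monotonicity.* For two functions $P$ and $\hat P$, the difference $z=\theta-\hat\theta$ satisfies

$$
\frac{dz}{d\lambda}+c\,z=\left(\frac\lambda x-1\right)\left(\frac1P-\frac1{\hat P}\right),\qquad c>0.\tag{14}
$$

Suppose that $P>\hat P$ on an open interval and that $z\to0$ at its left end. Then $z<0$ on the interval and at its right end. At equal $x$, the model with the larger $P$ thus has the larger $\lambda$ and the larger $\epsilon_2$. In particular, at fixed $\beta$ and $\epsilon_1$, the parameter $\epsilon_2$ strictly increases with $b$ and $N$ strictly decreases.

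*Limits.* As $b\to0$ we recover the linear potential, whose $e$-fold number we call $N_{\rm lin}(\epsilon_1)$. For large $b$, the inequality $P\ge b\lambda$ gives $dx/d\lambda\le3/(bx)$, and hence $\lambda\ge bx^2/6$. It follows that $\epsilon_2\to\infty$ and $N\to0$ as $b\to\infty$.

## 4 Inflation without the slow-roll approximation

### 4.1 A bound in closed form

Let us introduce

$$
u=\frac{\epsilon_2}{4\epsilon_1}-1,\qquad G(u)=\int_0^1\frac{t\,dt}{1+ut}=\frac{u-\ln(1+u)}{u^2}.
$$

The function $G$ is decreasing, with $G(0)=1/2$.

*If the force is log-concave, then at every point $\phi<\phi_e$ of a complete roll*

$$
\epsilon_2>0,\qquad \epsilon_3\le2\epsilon_1+\tfrac12\epsilon_2,\tag{15}
$$

$$
N\ \ge\ \frac{G(u)}{2\epsilon_1}-\frac12\,G\!\left(u\sqrt{\epsilon_1}\right).\tag{16}
$$

We begin with the sign of $\epsilon_2$. The functions $w=\lambda+K=\lambda'/\lambda$ and $z=x-\lambda$ obey

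$$
w'\le\lambda w,\qquad z'+cz=-\lambda w,\qquad c=\frac{3-x^2/2}{x}\ge\sqrt2.
$$

Take any $\phi_1<\phi_e$. If $w(\phi_1)>0$, then $w>0$ at all earlier points, and Eq. (9) gives $z(\phi_1)<0$. If $w(\phi_1)\le0$, then $w\le0$ at all later points. In that case $z(\phi_1)\ge0$ would imply $z\ge0$ from there on, so that $x$ could never reach $\sqrt2$. Hence $z(\phi_1)<0$ in both cases, which means $\epsilon_2>0$.

Now fix $\phi_*$ and let $k$ be the value of $ux=x'/x-x$ at that point. We construct a reference solution by solving

$$
\tilde x'=\tilde x(\tilde x+k),\qquad \tilde x(\phi_*)=x(\phi_*).\tag{17}
$$

Because $x(\phi_*)+k>0$, the function $\tilde x$ is increasing, extends to $\phi=-\infty$ and reaches $\sqrt2$. It solves Eq. (6) for the potential

$$
\tilde V=\tilde\rho\left(1-\frac{\tilde x^2}{6}\right),\qquad \tilde\rho=\exp\left(-\int\tilde x\,d\phi\right).
$$

Writing $s=\tilde x+k>0$, we find

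$$
-\tilde V'=\tfrac16\,\tilde\rho\,\tilde x\,(6-\tilde x^2+2\tilde xs),\qquad (\tilde\rho\tilde x)'=k\,\tilde\rho\tilde x,\qquad (6-\tilde x^2+2\tilde xs)'=2\tilde xs^2,
$$

and therefore

$$
\tilde K=k+s\left(1+\frac{6-\tilde x^2}{2\tilde xs}\right)^{-1}.\tag{18}
$$

As $\tilde x$ grows, $s$ increases and the bracket decreases. Thus $\tilde K$ is increasing, $K-\tilde K$ is decreasing, and Eq. (10) applies.

At $\phi_*$ the two solutions have the same $x$, $x'$ and $\lambda$, so $K\le\tilde K$ means $\lambda'\le\tilde\lambda'$. Differentiating Eq. (6), we get $x''\le\tilde x''=(2x+k)x'$. This is the second inequality in Eq. (15). Furthermore,

$$
N\ge\tilde N=\int_{x}^{\sqrt2}\frac{dz}{z^2(z+k)},\qquad\text{where}\qquad \int_y^\infty\frac{dz}{z^2(z+k)}=\frac{G(k/y)}{y^2}.\tag{19}
$$

This proves Eq. (16).

For $u\ge0$ the term subtracted in Eq. (16) is at most $1/4$. For $u<0$ the integral $\tilde N$ exceeds its value at $k=0$. In either case,

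$$
2\epsilon_1\left(N+\tfrac14\right)\ \ge\ G\big(\max(u,0)\big).\tag{20}
$$

### 4.2 The optimal bound and the exact region

Fix $0<\epsilon_1<1$ and $0<N<N_{\rm lin}(\epsilon_1)$. By Sect. 3.2, for each $\beta\in[0,1]$ there is exactly one $b>0$ for which the model $(a,b)=(\beta^2b,b)$ has $N$ $e$-folds left at this value of $\epsilon_1$. We denote its second flow parameter by $E_\beta(\epsilon_1,N)$. This is a continuous function of $\beta$. Our main result is the following.

*Every complete roll with log-concave force and with these values of $\epsilon_1$ and $N$ satisfies*

$$
\epsilon_2\ge E_0(\epsilon_1,N).\tag{21}
$$

*A triple $(\epsilon_1,\epsilon_2,N)$ is realized by a two-exponential hilltop (2) if and only if*

$$
N<N_{\rm lin}(\epsilon_1)\qquad\text{and}\qquad E_0(\epsilon_1,N)<\epsilon_2<E_1(\epsilon_1,N).\tag{22}
$$

*The exponents $a$ and $b$ are then unique.*

To prove Eq. (21), let $1-e^{\kappa\phi}$ be the plateau that defines $E_0$, and suppose that $\epsilon_2<E_0$. A plateau with a slightly smaller exponent still has $\tilde\epsilon_2\ge\epsilon_2$ at the same $\epsilon_1$, and it has $\tilde N>N$. Its $\tilde K$ is constant and its roll extends to $-\infty$. After a translation of the field, Eq. (10) gives $N\ge\tilde N$, a contradiction.

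Next, suppose that two different pairs $(a,b)$ and $(\hat a,\hat b)$ give the same $\epsilon_1$ and $\epsilon_2$. Their curves $x(\lambda)$ then meet at some $\lambda_*>0$. By the monotonicity property, $P-\hat P$ must change sign in $(0,\lambda_*)$.

Equation (4) shows that $P-\hat P$ is a non-zero affine function of $\lambda$. It therefore has a fixed sign, say positive, for $\lambda>\lambda_*$. Applying monotonicity from $\lambda_*$ onwards and using Eq. (13), we obtain $N<\hat N$. Two different models thus never share a triple $(\epsilon_1,\epsilon_2,N)$.

It follows that $\beta\mapsto E_\beta$ is continuous and injective, and hence strictly monotonic. By Eq. (21) it is increasing, so it maps $0<\beta<1$ onto the interval $(E_0,E_1)$. The condition $N<N_{\rm lin}$ is necessary because $N$ decreases with $b$. This completes the proof. It also shows that Eq. (21) cannot be improved for hilltops, since $E_\beta\to E_0$ as $\beta\to0$.

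We can also estimate how much is lost in the closed form (16). For $k=\kappa\ge0$, the reference solution (17) starts from $\tilde x=\tilde\lambda=0$. By Eq. (18) it has $\tilde\lambda'>\tilde\lambda(\tilde\lambda+\kappa)$. Monotonicity then shows that the model $(a,b)=(0,\kappa)$ obeys

$$
x'<x(x+\kappa),\qquad\text{that is,}\qquad ux<\kappa.\tag{23}
$$

Equation (7) gives $d\phi/x=d\phi/\lambda+d\theta/\lambda$. On the plateau, the first term equals $d\lambda/[\lambda^2(\lambda+\kappa)]$, and we bound its integral using $\lambda>x$, $\kappa>ux$ and Eq. (19). The second term is at most $d\theta/x$. The result is

$$
N_{\rm plateau}\le\frac{G(u)}{2\epsilon_1}+\frac16\ln\frac{3-\epsilon_1}{2\epsilon_1}.\tag{24}
$$

For $u\ge0$ and $\epsilon_1\ge10^{-4}$, the right-hand sides of Eqs. (16) and (24) differ by less than two $e$-folds.

Finally, Eq. (23) with $\kappa=0$ shows that the linear potential has $\epsilon_2<4\epsilon_1$, so that $N_{\rm lin}>1/(4\epsilon_1)-1/4$. The condition $N<N_{\rm lin}$ therefore holds whenever $\epsilon_1\le1/(4N+1)$. For $N\le60$ this includes every value of $r$ allowed by the data.

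### 4.3 Perturbations and spectral parameters

Everything so far is exact. To obtain $n_s$ and $r$, we assume that the Hubble-flow expansion is valid around horizon crossing, and use its standard second-order form [15,16]:

$$
\begin{aligned}
1-n_s&=2\epsilon_1+\epsilon_2+2\epsilon_1^2+(2C+3)\epsilon_1\epsilon_2+C\epsilon_2\epsilon_3,\\
r&=16\epsilon_1(1+C\epsilon_2),
\end{aligned}\tag{25}
$$

where $C=\gamma_E+\ln2-2\simeq-0.7296$. No slow-roll assumption is made about the later evolution.

Since $C<0$, Eq. (15) bounds the term containing $\epsilon_3$ in the direction we need. Setting $\delta=2\epsilon_1+\epsilon_2$ and using $4C+3>0$, we get

$$
1-n_s\ge\delta-0.365\,\delta^2,\qquad r\ge16\epsilon_1(1-0.73\,\delta).\tag{26}
$$

Because $\delta=2\epsilon_1(3+2u)$, Eq. (20) gives, for $u\ge0$,

$$
\left(N+\tfrac14\right)\delta\ \ge\ \Psi(u)\equiv(3+2u)\,G(u).\tag{27}
$$

The function $\Psi$ increases from $\Psi(0)=3/2$ to $\Psi(\infty)=2$. To see this, write

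$$
\Psi'(u)=\int_0^1\frac{t(2-3t)}{(1+ut)^2}\,dt.
$$

The numerator has zero integral and changes sign once, from positive to negative. For $u>0$ the weight $(1+ut)^{-2}$ decreases with $t$, so $\Psi'>0$.

Suppose now that $n_s\ge\bar n$ and $N\le\bar N$. Then $\delta\le\bar\delta$, where $\bar\delta$ is the small root of $\bar\delta-0.365\,\bar\delta^2=1-\bar n$. If $(\bar N+\frac14)\bar\delta<2$, choose $\bar u\ge0$ such that $\Psi(\bar u)\ge(\bar N+\frac14)\bar\delta$. Equation (27) forces $u\le\bar u$, and Eqs. (20) and (26) give

$$
r\ \ge\ \frac{8\,G(\bar u)\,(1-0.73\,\bar\delta)}{\bar N+\frac14}.\tag{28}
$$

Thus, for a log-concave force, a spectral index above approximately $1-2/N$ implies a lower bound on the tensor amplitude.

## 5 Comparison with observation

### 5.1 Spectral parameters

Table 1 evaluates Eq. (28) for four thresholds taken from Ref. [1]. The value $0.9682$ is the central value from the CMB alone. The values $0.9728$, $0.9699$ and $0.9670$ are the central value with DESI and the values one and two standard deviations below it.

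**Table 1.** Lower bounds on $r$, rounded down, for any log-concave force. The value of $\bar u$ used is given in parentheses, so that each entry can be checked by substitution.

| $\bar n$ | $\bar\delta$ | $N\le50$ | $N\le55$ | $N\le57$ | $N\le60$ |
|---|---|---|---|---|---|
| 0.9670 | 0.03341 | 0.018 (5.5) | 0.0047 (26) | 0.0019 (65) | no bound |
| 0.9682 | 0.03218 | 0.026 (3.2) | 0.0086 (13.1) | 0.0047 (25) | 0.0011 (110) |
| 0.9699 | 0.03044 | 0.049 (0.9) | 0.016 (5.7) | 0.010 (9.6) | 0.0048 (23) |
| 0.9728 | 0.02748 | 0.078 (0) | 0.050 (0.65) | 0.031 (1.9) | 0.017 (4.5) |

For $N\le55$, no potential of the class reaches $n_s=0.9728$ while respecting $r<0.035$. This includes every choice of $\beta$ and $h$ in Ref. [3]. Reaching even $n_s=0.967$ requires $r\ge4.7\times10^{-3}$, which is well above the sensitivity $\sigma(r)\simeq10^{-3}$ expected in the next decade [1].

The polynomial $\alpha$-attractors and fractional-power monomials that fit the larger index in Ref. [1] violate condition (5), in agreement with our result.

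The table states implications between parameters and is not a likelihood analysis. In addition, the upward shift of $n_s$ with DESI is tied to an unexplained tension between the CMB and BAO data [1].

### 5.2 Energy scale and inflaton mass

At leading order, the potential at horizon crossing is $V_*=\frac32\pi^2A_s\,r$, with $A_s\simeq2.1\times10^{-9}$. For $n_s\ge0.967$ and $N\le55$, the range $0.0047\le r<0.035$ corresponds to

$$
7\times10^{-4}\,m_P\ \lesssim\ V_*^{1/4}\ \lesssim\ 1.2\times10^{-3}\,m_P.\tag{29}
$$

Under these conditions the energy scale is fixed to within a factor of two for the whole class. It lies above the range $10^{-5}$–$10^{-4}\,m_P$ estimated in Ref. [3].

For the potential (2), the tachyonic mass $m_I^2=-V''(0)$ and the Hubble rate $H_{\rm dS}$ at the maximum satisfy $m_I^2/H_{\rm dS}^2=3ab$. By Sect. 4.2, this ratio is uniquely determined by $(\epsilon_1,\epsilon_2,N)$. It tends to zero at the edge $\epsilon_2=E_0$, which is the edge favoured by a large spectral index.

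## 6 Conclusion

We have determined the exact range of $(\epsilon_1,\epsilon_2,N)$ for inflation from a two-exponential dS maximum, and shown that each point of this range corresponds to a single pair of exponents. One edge of the range bounds all potentials with log-concave force. The closed-form inequality (16) reproduces this edge to within two $e$-folds for observable tensor amplitudes.

These statements hold for the classical background of a single canonical field, with inflation ending at $\epsilon_1=1$. Their translation into $n_s$ and $r$ is accurate to second order in the flow parameters at horizon crossing.

A confirmed value $n_s\ge0.970$, together with an upper limit $r<4\times10^{-3}$, would exclude the whole class for $N\le60$. Inflation could still originate from a dS instability, but $\ln(-V')$ would have to be convex somewhere along the trajectory. Appendix A gives the smallest sums of exponentials that evade the bound. The four-term potential is also non-negative and has a Minkowski minimum, which the potential (2) lacks.

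## Appendix A: Three and four exponentials

We use Descartes' rule for exponential sums [17]. It states that the number of real zeros, counted with multiplicity, is at most the number of sign changes in the coefficients ordered by exponent.

**Necessity.** Suppose that $V$ has a maximum and consists of two exponentials, with or without an additive constant. The force then has two terms of opposite sign, so it is log-concave by Sect. 2.1.

Suppose next that $V$ consists of three exponentials, again with or without a constant, and descends from a maximum to a minimum. The force has two zeros, which must be simple, and it is positive between them. Its signs are therefore $(-,+,-)$, and it is again log-concave.

A hilltop that violates Eq. (21) thus needs at least three exponentials, and at least four if it descends to a minimum.

**Sufficiency.** *Any triple with $0<N<N_{\rm lin}(\epsilon_1)$ and $4\epsilon_1\le\epsilon_2<E_0(\epsilon_1,N)$ can be approached arbitrarily closely by three-exponential hilltops. It can also be approached by non-negative four-exponential hilltops with a Minkowski minimum.*

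Fix $\beta\in(0,1)$. At the given $\epsilon_1$, the second flow parameter grows continuously with $b$ from a value below $4\epsilon_1$ to infinity. Some potential $W$ of the form (2) therefore has the required $\epsilon_1$ and $\epsilon_2$ at a point $\phi_*$. Since $\epsilon_2<E_\beta$, it has more than $N$ $e$-folds left there.

Let $\phi_m$ be the point reached $N$ $e$-folds after $\phi_*$. Write $W_m>0$ and $W_m'<0$ for the values of $W$ and $W'$ at that point. For $c>b$, set $Y=e^{c(\phi-\phi_m)}$ and define

$$
V_3=W-W_mY,\qquad V_4=W-\left(2W_m-\frac{W_m'}{c}\right)Y+\left(W_m-\frac{W_m'}{c}\right)Y^2.\tag{30}
$$

At $\phi_m$ we have $V_3=0$ and $V_3'<0$. At the same point $V_4=V_4'=0$ and

$$
V_4''=(2c^2-ab)\,W_m-(3c-a-b)\,W_m'>0.
$$

For every $\ell\ge0$, the coefficients of $V_3'+\ell V_3$ have signs $(+,-,-)$, and those of $V_4'+\ell V_4$ have signs $(+,-,-,+)$. Both functions are positive for large negative $\phi$ and negative just below $\phi_m$. The second also vanishes at $\phi_m$. By Descartes' rule, each has exactly one zero below $\phi_m$, which is simple, and none above.

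Taking $\ell=0$, we see that each potential has a single, non-degenerate dS maximum. We also see that $V_4\ge0$, with a Minkowski minimum at $\phi_m$.

Taking $\ell>0$, we see that $\lambda$ grows from $0$ to $\infty$ between the maximum and $\phi_m$, with $\lambda'>0$. The construction of Sect. 3.2 then gives an increasing solution $x$ that leaves the maximum. Since $\int\lambda\,d\phi$ diverges at $\phi_m$, Eq. (7) shows that inflation ends before that point.

As $c\to\infty$, both potentials converge to $W$, with all their derivatives, on compact subsets of $\phi<\phi_m$. By the continuity property, the flow parameters at $\phi_*$ converge to those of $W$. The same holds for the number of $e$-folds between $\phi_*$ and $\phi_m-\eta$, for any small $\eta>0$. The remaining stretch contributes at most $\eta/x(\phi_*)$ $e$-folds, because $x$ increases. Letting $\eta\to0$, we find that the total tends to $N$, which proves the statement.

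The steep terms in Eq. (30) end inflation early, much as the waterfall does in hybrid inflation [18]. As an illustration at leading order in slow roll, take $a=0.1$, $b=0.125$ and $\lambda(\phi_*)=0.005$. Then

$$
n_s\simeq1-\lambda^2-2(\lambda+a)(\lambda+b)\simeq0.973,\qquad r\simeq8\lambda^2=2\times10^{-4}.
$$

The potential $W$ alone would inflate for about 175 more $e$-folds. For large $c$, the potentials (30) keep these values of $n_s$ and $r$ with any $N$ between 48 and 60.
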